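\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}[1]{\mathrm{SL}(#1,\C)}
\newcommand{\GL}[1]{\mathrm{GL}(#1,\C)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\title[Spectra, Eigenvectors and Conjugacy of Words]{Spectra, Eigenvectors and Conjugacy of Words in $6\times 6$ Unimodular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call two elements of a free group $n$-equivalent if they have the same characteristic polynomial in every representation to $\SL{n}$.  Words which are $2$-equivalent need not be conjugate.  We show that a word $6$-equivalent to $w$ is conjugate to $w$, provided the $\SL{2}$ trace of $w$ is not a composite polynomial.  More generally, this holds for all powers of any word for which a generic level set of the trace has $1$, $2$, or an odd prime power number of components.  If the trace is not composite and $w$ lies outside the commutator subgroup, then $5$-equivalence suffices.
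\end{abstract}

\maketitle

\section{Introduction}
This paper asks how much of a word in a free group $\F_r$ is remembered by the invariants it defines on $\hm(\F_r,\SL{n})$, when $n$ is fixed and the word is arbitrarily long.  We say $w$ and $w'$ are {\it $n$-equivalent} if $\rho(w)$ and $\rho(w')$ have the same characteristic polynomial for all $\rho:\F_r\to\SL{n}$.

Horowitz \cite{H} found non-conjugate words that are $2$-equivalent.  For instance, every word in two letters is $2$-equivalent to its reverse.  The description of $\C[\SL{3}\times\SL{3}]^{\SL{3}}$ in \cite{L} shows this coincidence disappears for $3\times 3$ matrices, where reversal exchanges the two sheets of the character variety over $\C^8$.  Lawton, Louder and McReynolds \cite{LLM} studied whether other coincidences take its place.  They proved that each word is separated from all words not conjugate to it by traces in some dimension depending on the word, and conjectured that no one dimension serves for all words.  In any fixed dimension the traces of distinct conjugacy classes are linearly dependent (see \cite{DK}), so separation cannot be had from linear independence of traces.

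Our results are stated in terms of a positive integer $\kappa(w)$, defined for $w\neq 1$.  It is the largest degree of a one-variable polynomial $P$ such that the $\SL{2}$ trace of $w$ has the form $P(f)$, with $f$ a regular function.  Thus $\kappa(w)=1$ exactly when the trace is not composite.  Composite trace polynomials were studied in \cite{BK}.  The number $\kappa(w)$ divides the number of occurrences of each generator in the cyclically reduced form of $w$, and it is at least $m$ when $w$ is an $m^{\text{th}}$ power.

Theorem \ref{main} asserts the following.  {\it Let $w$ be a positive power of a word $w_0$ for which $\kappa(w_0)$ is $1$, $2$, or a power of an odd prime.  Then every word $6$-equivalent to $w$ is conjugate to $w$.}  Nothing is assumed of the second word, and there is no condition on the rank, the length, or the signs of the exponents.  Theorem \ref{five} lowers the dimension to $5$ when $\kappa(w)=1$ and $w\notin[\F_r,\F_r]$.

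These results fall short of a complete answer in three ways.  They do not reach dimension $3$, they use the whole characteristic polynomial and not only the trace, and they carry the hypothesis on $\kappa$.  We do not know whether any non-trivial word violates that hypothesis.

For the proof, we take three representations to $\SL{2}$ in which $w$ has a common eigenvalue, and perturb their direct sum.  The leading term of the characteristic polynomial at that eigenvalue is a product of three linear forms.  These forms determine certain spaces spanned by the eigenvectors of the cyclic permutations of $w$, and the word can be read from those spaces.

Three familiar ideas enter.  The linear forms are values of Fox derivatives \cite{F}.  Removing unknown scalars by means of triple products is the principle behind triple correlations in crystallography \cite{GM} and the reconstruction of necklaces in \cite{P}.  The final step is modelled on the recovery of a cyclic word from its band module \cite{GP,BR}.  We prove what we need of each.

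\section{$\SL{n}$ Invariants of a Word}
\subsection{Equivalent Words}

Let $\F_r$ be free on $x_1,\dots,x_r$.  A {\it letter} is a generator or the inverse of one.  Put $\R=\hm(\F_r,\SL{2})$.  This variety is smooth, irreducible and defined over $\Q$, so $\Q[\R]$ is an integrally closed domain.  Let $\tau_w\in\Q[\R]$ be the function $\tau_w(\sigma)=\tr\,\sigma(w)$.

\begin{lem}\label{gl}
If $n\geq 3$ and $w,w'$ are $n$-equivalent, then $\rho(w)$ and $\rho(w')$ have the same characteristic polynomial for every $\rho:\F_r\to\GL{d}$ with $d\leq n$.  In particular $\tau_w=\tau_{w'}$.
\end{lem}

\begin{proof}
Let $\chi:\F_r\to\C^*$ be a homomorphism, and put $a=\chi(w)$ and $b=\chi(w')$.  Using the sum of $\chi\oplus\chi\oplus\chi^{-2}$ and a trivial representation, we find the multisets $\{a,a,a^{-2}\}$ and $\{b,b,b^{-2}\}$ are equal.  Hence $a=b$.

Every representation to $\GL{n}$ is the product of such a $\chi$ and a representation to $\SL{n}$, which settles $d=n$.  For smaller $d$, add a trivial summand.
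\end{proof}

\subsection{A Curve of Representations}\label{curve}

For $1\leq i\leq 2r$ let
$$p_i=\begin{pmatrix}1\\ i\end{pmatrix},\qquad q_i=\begin{pmatrix}-i&1\end{pmatrix},\qquad N_i=p_iq_i.$$
Then $q_ip_j=j-i$, and so $N_i^2=0$.  Given positive integers $a_1,\dots,a_{2r}$, define $\sigma_t:\F_r\to\mathrm{SL}(2,\Q[t])$ by
$$\sigma_t(x_j)=(\id+t^{a_{2j-1}}N_{2j-1})(\id+t^{a_{2j}}N_{2j}).$$

A non-trivial reduced word is sent to a product of factors $\id\pm t^{a_i}N_i$ in which adjacent factors have different subscripts.  The degree of the product is therefore the sum of the degrees of the factors.  Its leading coefficient is a non-zero multiple of $p_iq_{i'}$, where $i$ is the first subscript and $i'$ is the last.

If the word $w$ is cyclically reduced then $i\neq i'$, and this coefficient has non-zero trace.  Hence
\begin{equation}\label{degree}
\deg\tau_w(\sigma_t)=\sum_{j=1}^r m_j(a_{2j-1}+a_{2j}),
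\end{equation}
where $m_j$ counts the letters of $w$ equal to $x_j^{\pm1}$.

We call $\sigma_t$ the {\it standard curve} when every $a_i=1$.  On it a reduced word of length $L$ has degree $2L$.  In particular $\tau_w$ determines the cyclically reduced length of $w$.

\subsection{Level Sets of the Trace}

\begin{lem}\label{decomp}
Let $w\neq1$.  There are $f\in\Q[\R]$ and $P\in\Q[z]$ such that $\tau_w=P(f)$, and such that $\{f=z\}$ is irreducible for every transcendental number $z$.  Moreover $\deg P=\kappa(w)$, and $\kappa(w)$ divides every $m_j$.
\end{lem}

\begin{proof}
Let $A$ be the integral closure of $\Q[\tau_w]$ in $\Q(\R)$.  Then $A\subset\Q[\R]$, and its fraction field $K$ is algebraically closed in $\Q(\R)$.  Each non-zero element of $A$ divides a non-zero polynomial in $\tau_w$.  So by \eqref{degree}, restriction to the standard curve embeds $A$ in $\Q[t]$.

By the polynomial form of L\"uroth's theorem (see \cite{S}), a subfield of $\Q(t)$ containing a non-constant polynomial equals $\Q(f)$ for a polynomial $f$, and $\Q(f)\cap\Q[t]=\Q[f]$.  Thus $K=\Q(f)$ and $\tau_w=P(f)$.  The last equation shows $f\in A$.

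Since $\Q(f)$ is algebraically closed in $\Q(\R)$, the generic fiber of $f$ is geometrically irreducible.  For transcendental $z$, the set $\{f=z\}$ is obtained from that fiber by the extension of scalars $f\mapsto z$, and so it is irreducible.

Consequently the level set of $\tau_w$ at a transcendental value has exactly $\deg P$ components.  Any expression $\tau_w=P_1(f_1)$ over $\C$ splits all but finitely many level sets into $\deg P_1$ disjoint non-empty closed sets.  Hence $\deg P_1\leq\deg P$, that is, $\deg P=\kappa(w)$.

Lastly, $\deg P$ divides the right side of \eqref{degree} for every choice of the $a_i$, so it divides each $m_j$.
\end{proof}

From now on we fix a transcendental number $\lambda$, write $k=\kappa(w)$, and put
$$Z=\{\sigma\in\R\ |\ \tau_w(\sigma)=\lambda+\lambda^{-1}\}.$$
This is the set of representations in which $w$ has the eigenvalue $\lambda$.  It is the disjoint union of $k$ irreducible components, one for each root of $P(z)=\lambda+\lambda^{-1}$.  Field automorphisms of $\C$ fixing $\lambda$ act on $Z$ through the matrix entries.

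\begin{lem}\label{galois}
The components may be labelled $Z_j$, for $j\in\Z/k$, with the following property.  For all $a\in(\Z/k)^*$ and $b\in\Z/k$, some automorphism of $\C$ fixing $\lambda$ carries each $Z_j$ to $Z_{aj+b}$.
\end{lem}

\begin{proof}
Let $c$ be the leading coefficient of $P$.  Reverting the series $(P(z)/c)^{1/k}=z+\cdots$, we obtain $g(s)=s+\cdots$ in $\Q((1/s))$ with $P(g(s))=cs^k$.

Regard $\Q(\lambda)$ as a subfield of $E=\Q((1/\lambda))$.  In an algebraic closure of $E$, choose $s$ with $cs^k=\lambda+\lambda^{-1}$, and a primitive $k^{\text{th}}$ root of unity $\zeta$.  The roots of $P(z)=\lambda+\lambda^{-1}$ are then $z_j=g(\zeta^js)$.

The extension $E(\zeta)/E$ is unramified with group $(\Z/k)^*$, and $E(\zeta,s)/E(\zeta)$ is totally ramified of degree $k$.  So for all $a$ and $b$ there is an $E$-automorphism with $\zeta\mapsto\zeta^a$ and $s\mapsto\zeta^bs$.  It preserves the valuation, and therefore sends $z_j$ to $z_{aj+b}$.

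Now identify $\Q(\lambda,z_0,\dots,z_{k-1})$ with the corresponding splitting field in $\C$, extend these automorphisms to $\C$, and let $Z_j=\{f=z_j\}$.
\end{proof}

\section{Eigenvectors Along a Word}

Let $w=y_1\cdots y_L$ be cyclically reduced with $L\geq 1$, and extend its letters periodically by $y_{i+L}=y_i$.  For $\sigma\in Z$, choose a column $v_0$ and a row $u_0$ with
$$\sigma(w)v_0=\lambda v_0,\qquad u_0\sigma(w)=\lambda u_0,\qquad u_0v_0=1.$$
Then
\begin{equation}\label{projector}
\sigma(w)-\lambda^{-1}\id=(\lambda-\lambda^{-1})v_0u_0.
\end{equation}
Define $v_i$ and $u_i$ for all $i\in\Z$ by
$$v_{i-1}=\sigma(y_i)v_i\quad\text{and}\quad u_i=u_{i-1}\sigma(y_i).$$
It follows that
\begin{equation}\label{period}
v_{i-L}=\lambda v_i\quad\text{and}\quad u_{i+L}=\lambda u_i.
\end{equation}

By a rational function on $Z$ we mean a rational function on each component.  Equation \eqref{projector} lets us choose $v_0$ and $u_0$ as rational functions of $\sigma$, and we call such a choice a {\it normalization}.  If $\psi$ is a rational function vanishing on no component, then $\psi v_0$ and $\psi^{-1}u_0$ form another normalization.

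\subsection{Linear Independence}

At any one point the $v_i$ all lie in $\C^2$.  As functions on $Z$, however, they satisfy no linear relation beyond \eqref{period}.

\begin{lem}\label{independent}
The functions $v_1,\dots,v_L$ on $Z$ are linearly independent over $\C$, and so are $u_1,\dots,u_L$.
\end{lem}

\begin{proof}
By \eqref{projector}, a relation $\sum c_iv_i=0$ is the same as an identity
\begin{equation}\label{relation}
\sum_{i=1}^L c_i\,\sigma(y_{i+1}\cdots y_L)\left(\sigma(w)-\lambda^{-1}\id\right)=0\quad\text{for all }\sigma\in Z.
\end{equation}
The space of solutions $(c_i)$ is stable under all automorphisms of $\C$ fixing $\lambda$.  Hence its reduced echelon basis has entries in $\Q(\lambda)$.  So if there is a non-trivial relation, there is one with $c_i=C_i(\lambda)$ and $C_i\in\Q[z]$.

On the standard curve, $z^2-\tau_w(\sigma_t)z+1$ has a root $\Lambda\in\Q((1/t))$ of degree $2L$.  The field $\Q(t,\Lambda)$ is algebraic over $\Q(\Lambda)$, so $\Lambda\mapsto\lambda$ extends to an embedding of it in $\C$.  This embedding takes $\sigma_t$ to a point of $Z$.  Therefore \eqref{relation} gives
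$$\sum_{i=1}^L C_i(\Lambda)\,\sigma_t(y_{i+1}\cdots y_L)\left(\sigma_t(w)-\Lambda^{-1}\id\right)=0.$$

The word $y_{i+1}\cdots y_Lw$ is reduced.  So by section \ref{curve}, when $C_i\neq0$ the $i^{\text{th}}$ term has degree
$$2L\deg C_i+2(L-i)+2L.$$
These degrees are distinct modulo $2L$, and the term of largest degree cannot cancel.  This is a contradiction.

For the $u_i$, argue in the same way with the matrices $(\sigma(w)-\lambda^{-1}\id)\sigma(y_1\cdots y_i)$, which have degree $2L+2i$ on the standard curve.
\end{proof}

\subsection{Reading the Word}

For a letter $y$, let
$$J_y=\{j\in\Z/L\ |\ y_j=y\ \text{ or }\ y_{j+1}=y^{-1}\},$$
and let $D_y$ be the $\C$-span of the functions $v_j$ with $j\in J_y$.  The two alternatives exclude each other because $w$ is cyclically reduced.  In the first, $\sigma(y)v_j=v_{j-1}$, and we say $y$ {\it descends} from $j$.  In the second, $\sigma(y)v_j=v_{j+1}$, and we say $y$ {\it ascends} from $j$.  In both cases the new subscript lies in $J_{y^{-1}}$.  Applying this to $y$ and to $y^{-1}$ shows
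\begin{equation}\label{inverse}
\sigma(y)D_y=D_{y^{-1}}.
\end{equation}

Suppose $w'$ is a second cyclically reduced word with $\tau_{w'}=\tau_w$.  It has the same length $L$ and defines the same set $Z$.  We mark the objects attached to it with primes.

\begin{prop}\label{reading}
If for some normalizations $D_x=D'_x$ for every generator $x$, then $w$ is a cyclic permutation of $w'$.
\end{prop}

\begin{proof}
By \eqref{inverse}, $D_y=D'_y$ for every letter $y$.  Since $v_L\in D_{y_L}$, we may write
$$v_L=\sum_{j\in J}c_jv'_j,$$
where $J\subset\{1,\dots,L\}$ is non-empty and no $c_j$ is zero.

We claim that for $i=L,L-1,\dots,0$,
$$v_i=\sum_{j\in J}c_jv'_{j(i)},$$
where $j(L)=j$, and for fixed $i$ the integers $j(i)$ are distinct modulo $L$.  Suppose this holds for some $i\geq1$.  As $v_i\in D_{y_i}=D'_{y_i}$, Lemma \ref{independent} applied to $w'$ shows every $j(i)$ lies in $J'_{y_i}$.  Multiplying by $\sigma(y_i)$ gives the formula for $i-1$, with $j(i-1)=j(i)\mp1$ according as $y_i$ descends or ascends from $j(i)$ in $w'$.  The new subscripts are distinct modulo $L$, because multiplication by $\sigma(y_i)$ is injective.

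Fix $j\in J$.  If a descending step were next to an ascending step, then two adjacent letters of $w$ would be mutually inverse.  So all $L$ steps are of one kind.  By \eqref{period}, $v'_{j(0)}$ equals $\lambda v'_j$ if they descend, and $\lambda^{-1}v'_j$ if they ascend.

However, $v_0=\lambda v_L$.  Comparing coefficients, we see that the steps descend.  Thus $y_i=y'_{i+j}$ for $1\leq i\leq L$.
\end{proof}

\section{Spectral Identities for Block Matrices}

\subsection{The Fox Derivative}

Call {\it block} either a point of $Z$, or a homomorphism $\chi:\F_r\to\C^*$ with $\chi(w)=\lambda$.  For a block of the second kind, we take $u_0=v_0=1$ and define the scalars $u_i$ and $v_i$ as before.

For blocks $\sigma_1,\sigma_2$ and a generator $x$, define the matrix
\begin{equation}\label{fox}
B_x(\sigma_1,\sigma_2)=\sum_{j\in J_x}\epsilon_j\,v_j(\sigma_2)\,u_j(\sigma_1),
\end{equation}
where $\epsilon_j=1$ if $y_j=x$, and $\epsilon_j=-1$ if $y_{j+1}=x^{-1}$.  By \eqref{period}, each term depends only on $j$ modulo $L$.

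We write $B=(B_{x_1},\dots,B_{x_r})$.  A different choice of eigenvectors multiplies $B$ by a non-zero scalar.

\begin{lem}\label{expansion}
Let $\sigma_1,\dots,\sigma_m$ be blocks, indexed modulo $m$, of which $m_2$ have dimension $2$.  Let $\rho=\sigma_1\oplus\cdots\oplus\sigma_m$.  For each generator $x$, let $A_x$ be a block matrix with arbitrary entries $A_x^a$ in the positions $(a,a+1)$, and zero elsewhere.  Define $\rho_\varepsilon(x)=\rho(x)(\id+\varepsilon A_x)$.  Then
$$\det\left(\rho_\varepsilon(w)-\lambda\id\right)=c\,\varepsilon^m\prod_{a=1}^m\ \sum_x\tr\left(A_x^aB_x(\sigma_a,\sigma_{a+1})\right)+O(\varepsilon^{m+1}),$$
where $c=(-1)^{m-1}\lambda^m(\lambda^{-1}-\lambda)^{m_2}$.
\end{lem}

\begin{proof}
Write $\rho_\varepsilon(w)=\rho(w)+\varepsilon M+O(\varepsilon^2)$.  A letter $y_j=x$ contributes
$$\rho(y_1\cdots y_j)A_x\,\rho(y_{j+1}\cdots y_L)$$
to $M$, and a letter $y_{j+1}=x^{-1}$ contributes the negative of the same expression.  So $M$ has non-zero blocks only in the positions $(a,a+1)$, and
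\begin{align*}
u_0(\sigma_a)M_{a,a+1}v_0(\sigma_{a+1})&=\lambda\sum_x\sum_{j\in J_x}\epsilon_j\,u_j(\sigma_a)A^a_x\,v_j(\sigma_{a+1})\\
&=\lambda\sum_x\tr\left(A_x^aB_x(\sigma_a,\sigma_{a+1})\right).
\end{align*}

Now use a basis of eigenvectors of $\rho(w)$ which begins with the $v_0(\sigma_a)$.  The first $m$ rows of $\rho_\varepsilon(w)-\lambda\id$ are divisible by $\varepsilon$.  Dividing them by $\varepsilon$ and setting $\varepsilon=0$ leaves a block triangular matrix.  Its first diagonal block has the numbers just computed in the positions $(a,a+1)$, and zero elsewhere.  Its second is $\lambda^{-1}-\lambda$ times the identity of size $m_2$.
\end{proof}

\subsection{Cyclic Products}

\begin{cor}\label{cyclic}
Let $w$ and $w'$ be cyclically reduced and $n$-equivalent, with $n\geq 3$.  If the blocks $\sigma_1,\dots,\sigma_m$ have total dimension at most $n$, then
$$\bigotimes_{a=1}^mB(\sigma_a,\sigma_{a+1})=\bigotimes_{a=1}^mB'(\sigma_a,\sigma_{a+1}).$$
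\end{cor}

\begin{proof}
By Lemma \ref{gl}, the two words have the same blocks, and the determinant in Lemma \ref{expansion} is the same for both.  The coefficient of $\varepsilon^m$ is a multilinear form in the $m$ tuples $(A^a_x)_x$, and it is represented by $c$ times the displayed tensor.
\end{proof}

\begin{cor}\label{diagonal}
$B(\sigma,\sigma)\neq0$ for every $\sigma\in Z$.
\end{cor}

\begin{proof}
On $\R$ we have $\det(\sigma(w)-\lambda\id)=\lambda^2-\lambda\tau_w(\sigma)+1$.  Suppose $B(\sigma,\sigma)=0$.  Then Lemma \ref{expansion}, with $m=1$ and traceless $A_x$, shows $\sigma$ is a critical point of $\tau_w$.

The critical values of $\tau_w$ form a finite set stable under all automorphisms of $\C$, so they are algebraic.  But $\lambda+\lambda^{-1}$ is transcendental.
\end{proof}

\begin{lem}\label{support}
Let $w$ and $w'$ be cyclically reduced, with $\tau_w=\tau_{w'}$.  Suppose
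$$B'(\sigma_1,\sigma_2)=\alpha(\sigma_1)\beta(\sigma_2)B(\sigma_1,\sigma_2)$$
on $Z\times Z$, where $\alpha$ and $\beta$ are rational functions vanishing on no component of $Z$.  Then $w$ and $w'$ are conjugate.
\end{lem}

\begin{proof}
Changing the normalization for $w'$, we may assume $\beta=1$.  Let $\mathcal{V}$ and $\mathcal{U}$ be the spaces of columns and of rows of rational functions on $Z$.  The map sending $v\otimes u$ to $v(\sigma_2)u(\sigma_1)$ is injective on $\mathcal{V}\otimes_\C\mathcal{U}$.  So for each generator $x$, equation \eqref{fox} gives
$$\sum_{j\in J'_x}\epsilon'_j\,v'_j\otimes u'_j=\sum_{j\in J_x}\epsilon_j\,v_j\otimes\alpha u_j.$$

By Lemma \ref{independent}, the second factors on each side are linearly independent.  Applying all linear functionals on $\mathcal{U}$ to this tensor therefore produces $D'_x$ from the left side, and $D_x$ from the right.  Hence $D_x=D'_x$, and Proposition \ref{reading} applies.
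\end{proof}

\section{Separation of Conjugacy Classes}

\subsection{The Graph of Components}

Say $i,j\in\Z/k$ are {\it joined} if $B$ does not vanish identically on $Z_i\times Z_j$.  This relation is reflexive by Corollary \ref{diagonal}.

The vanishing of $B$ is preserved by automorphisms of $\C$ fixing $\lambda$.  So by Lemma \ref{galois}, the relation is invariant under every map $l\mapsto al+b$ with $a$ a unit.  The map $l\mapsto i+j-l$ shows it is symmetric.  Let $\Gamma(w)$ be the resulting graph.

A {\it cocycle} on $\Gamma(w)$ is a family of numbers $c_{ij}\in\C^*$, one for each ordered joined pair, such that
$$c_{ij}c_{ji}=1\quad\text{and}\quad c_{ij}c_{jl}c_{li}=1$$
whenever all the terms are defined.  We call $\Gamma(w)$ {\it rigid} if every cocycle has the form $c_{ij}=\theta_i/\theta_j$.

\begin{lem}\label{rigid}
Let $w=w_0^m$, where $m\geq1$, $w_0$ is cyclically reduced, and $\kappa(w_0)$ is $1$, $2$, or a power of an odd prime.  Then $\Gamma(w)$ is rigid.
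\end{lem}

\begin{proof}
First let $m=1$.  The statement is clear for $k\leq2$, so suppose $k$ is a power of an odd prime $p$.

Let $H\subset\Z/k$ be generated by the differences of joined vertices.  The connected components of $\Gamma(w)$ are the cosets of $H$, and we may assume $H\neq0$.  Since $H$ is a cyclic $p$-group, one of these differences generates it.  The units of $\Z/k$ act transitively on the generators of $H$, so every generator of $H$ is such a difference.  Hence a connected component is divided into $p\geq3$ parts, the cosets of $pH$, and vertices in different parts are joined.

In such a component choose vertices $a,b,e$ in three different parts.  Given a cocycle, put
$$\theta_i=\begin{cases}c_{ib}c_{ba}&\text{if $i$ is in the part of $a$,}\\ c_{ia}&\text{otherwise.}\end{cases}$$
We check that $c_{ij}=\theta_i/\theta_j$ when $i$ and $j$ are joined.  If neither lies in the part of $a$, this follows from the triangle $i,j,a$.  If both do, it follows from the triangle $i,j,b$.

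By symmetry, it remains to treat the case where $i$ lies in the part of $a$ and $j$ does not.  If $j$ is also outside the part of $b$, then
$$c_{ij}=c_{ib}c_{bj}=c_{ib}c_{ba}c_{aj}=\theta_i/\theta_j.$$
If $j$ is in the part of $b$, then $c_{ij}=c_{ie}c_{ej}$, and both factors fall under cases already treated.

Now let $m$ be arbitrary.  The set $Z$ is the disjoint union, over the roots $\mu$ of $\mu^m=\lambda$, of the sets on which $w_0$ has the eigenvalue $\mu$.  On each of them the $u_j$ and $v_j$ for $w$ are those for $w_0$ and $\mu$.

If $\sigma_1$ and $\sigma_2$ belong to the roots $\mu_1$ and $\mu_2$, then adding the length of $w_0$ to $j$ multiplies the $j^{\text{th}}$ term of \eqref{fox} by $\mu_1/\mu_2$.  So $B(\sigma_1,\sigma_2)=0$ when $\mu_1\neq\mu_2$.  When $\mu_1=\mu_2$, it is $m$ times the corresponding quantity for $w_0$.

Thus $\Gamma(w)$ is a disjoint union of graphs $\Gamma(w_0)$, formed with the transcendental numbers $\mu$ in place of $\lambda$.  Each of these is rigid.
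\end{proof}

\subsection{Dimension Six}

\begin{thm}\label{main}
Let $w\in\F_r$ be a positive power of a word $w_0\neq1$ for which $\kappa(w_0)$ is $1$, $2$, or a power of an odd prime.  If $w'$ is $6$-equivalent to $w$, then $w'$ is conjugate to $w$.
\end{thm}

\begin{proof}
We may assume $w_0$, $w$ and $w'$ are cyclically reduced.  By Lemma \ref{gl}, $w$ and $w'$ define the same set $Z$.  Fix normalizations for both.  Corollary \ref{cyclic} with two blocks gives
\begin{equation}\label{pair}
B(\sigma_1,\sigma_2)\otimes B(\sigma_2,\sigma_1)=B'(\sigma_1,\sigma_2)\otimes B'(\sigma_2,\sigma_1).
\end{equation}

Being joined is a symmetric relation and $Z_i\times Z_j$ is irreducible.  So the left side of \eqref{pair} is non-zero on $Z_i\times Z_j$ exactly when $i$ and $j$ are joined in $\Gamma(w)$.  The same holds for the right side and $\Gamma(w')$.  Therefore the two graphs coincide.

Over a pair which is not joined, both $B$ and $B'$ vanish.  Over the joined pairs, \eqref{pair} shows $B'=\varphi B$ for a rational function $\varphi$ with
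\begin{equation}\label{two}
\varphi(\sigma_1,\sigma_2)\varphi(\sigma_2,\sigma_1)=1.
\end{equation}
Corollary \ref{cyclic} with three blocks now yields
\begin{equation}\label{three}
\varphi(\sigma_1,\sigma_2)\varphi(\sigma_2,\sigma_3)\varphi(\sigma_3,\sigma_1)=1
\end{equation}
on $Z_i\times Z_j\times Z_l$, whenever $i,j,l$ are pairwise joined.  They need not be distinct.

For each $i$ choose a general point $o_i\in Z_i$, and put $\psi(\sigma)=\varphi(\sigma,o_i)$ for $\sigma\in Z_i$.  Let
$$\tilde\varphi(\sigma_1,\sigma_2)=\varphi(\sigma_1,\sigma_2)\,\psi(\sigma_2)/\psi(\sigma_1).$$
This function also satisfies \eqref{two} and \eqref{three}.  Those equations for $\varphi$, with $\sigma_3=o_i$, show $\tilde\varphi=1$ on $Z_i\times Z_i$.

Suppose $i$ and $j$ are joined.  Equation \eqref{three} on $Z_i\times Z_i\times Z_j$ then reads $\tilde\varphi(\sigma_2,\sigma_3)=\tilde\varphi(\sigma_1,\sigma_3)$.  So on $Z_i\times Z_j$ the function $\tilde\varphi$ does not depend on its first argument.  Exchanging $i$ and $j$ and using \eqref{two}, it does not depend on its second argument either.  Hence it is a constant $c_{ij}$.

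These constants form a cocycle on $\Gamma(w)$, and so $c_{ij}=\theta_i/\theta_j$ by Lemma \ref{rigid}.  Let $\alpha=\theta_i\psi$ on $Z_i$.  Then
$$B'(\sigma_1,\sigma_2)=\alpha(\sigma_1)\alpha(\sigma_2)^{-1}B(\sigma_1,\sigma_2)$$
on all of $Z\times Z$, and Lemma \ref{support} completes the proof.
\end{proof}

By Lemma \ref{gl}, the theorem holds with any $n\geq6$ in place of $6$.  By Lemma \ref{decomp}, its hypothesis is satisfied whenever the greatest common divisor of $m_1,\dots,m_r$ for $w_0$ is $1$, $2$, or a power of an odd prime.

\begin{cor}
For $\rho$ outside a countable union of proper subvarieties of $\hm(\F_r,\SL{6})$, the following holds.  If $w$ is as in Theorem \ref{main}, and $\rho(w')$ has the same characteristic polynomial as $\rho(w)$, then $w'$ is conjugate to $w$.
\end{cor}

\begin{proof}
For each such $w$ and each $w'$ not conjugate to it, the two characteristic polynomials agree only on a proper subvariety.  There are countably many pairs.
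\end{proof}

\subsection{Dimension Five}

When $Z$ is irreducible, the third block serves only as a base point.  Outside the commutator subgroup it can be taken one-dimensional.

\begin{thm}\label{five}
Suppose $\kappa(w)=1$ and $w\notin[\F_r,\F_r]$.  If $w'$ is $5$-equivalent to $w$, then $w'$ is conjugate to $w$.
\end{thm}

\begin{proof}
Take both words cyclically reduced.  Some exponent sum of $w$ is non-zero, so there is a homomorphism $\chi:\F_r\to\C^*$ with $\chi(w)=\lambda$.  The scalars $u_j(\chi)$ and $v_j(\chi)$ are non-zero.  Hence by Lemma \ref{independent}, neither $B(\chi,\sigma)$ nor $B(\sigma,\chi)$ vanishes identically on $Z$.

Since $Z$ is irreducible, this and Corollary \ref{diagonal} show the tensor
$$B(\sigma_1,\sigma_2)\otimes B(\sigma_2,\chi)\otimes B(\chi,\sigma_1)$$
is generically non-zero on $Z\times Z$.  By Corollary \ref{cyclic} it equals the corresponding tensor for $w'$.

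So there are non-zero rational functions $\alpha$ and $\beta$ with
$$B(\chi,\sigma_1)=\alpha(\sigma_1)B'(\chi,\sigma_1)\quad\text{and}\quad B(\sigma_2,\chi)=\beta(\sigma_2)B'(\sigma_2,\chi).$$
It follows that $B'(\sigma_1,\sigma_2)=\alpha(\sigma_1)\beta(\sigma_2)B(\sigma_1,\sigma_2)$, and Lemma \ref{support} applies.
\end{proof}

\begin{rem}
In Theorem \ref{main} the hypothesis on $\kappa$ is used only to show $\Gamma(w)$ is rigid.  The theorem would hold for all words if $B$ were non-zero on every $Z_i\times Z_j$ whenever $w$ is not a proper power.
\end{rem}

Equation \eqref{pair} already holds for $4$-equivalent words, so in dimension $4$ the functions $B$ and $B'$ are proportional.  To separate words there by this method, one would need to show the ratio has the form $\alpha(\sigma_1)\beta(\sigma_2)$ without the help of a third block.  In dimension $3$, the setting of \cite{L}, a word in the commutator subgroup leaves room for only one block, and a different idea appears to be needed.

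\end{document}
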